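\documentclass[aps,pra,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,physics,hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\numax}{\nu_{\max}}
\newcommand{\vmax}{\varphi_{\max}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Os}{\mathcal O_{\rm slow}}
\newcommand{\hR}{\widehat R}

\begin{document}

\title{Singular-mode locking and Airy skin order govern the natural orbitals of Gaussian open chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dominant natural orbital of a pumped Gaussian chain has been argued to follow the slowest right eigenmode of the relaxation matrix $X$, provided that this mode is much slower than all others. We prove a locking law that needs no such separation. For nonnegative hopping and pumping on any graph, a large particle-number gain $\cG$ and a gap in the singular values of $X$ place all but a fraction $O(1/\ln\cG)$ of the particles in the least singular vector of $X$. This rate is optimal, and the orbital approaches an eigenmode exactly when that mode's rapidity tends to zero. For Hatano--Nelson and nonreciprocal SSH chains with a distant local pump, we find the limiting overlap with the slow skin mode for all dampings at which long chains are stable. It vanishes whenever the chain can be realized with fermions, in line with a general bound that we derive from complete positivity. Fermions nevertheless support hidden skin order. Under weak uniform pumping, the dominant orbital of an $N$-site Hatano--Nelson chain converges to an Airy function in a boundary layer of width $N^{2/3}$, while the density stays extended.
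\end{abstract}

\maketitle

\paragraph{Introduction.}
Nonreciprocal hopping pushes the eigenmodes of an open chain to one boundary~\cite{HN,YaoWang}. Under quadratic Lindblad dynamics these modes control relaxation~\cite{Prosen,Song}, but the steady state is a mixture. Its one-body content is the matrix $C_{ij}=\Tr(\rho_{\rm ss}c_j^\dagger c_i)$, whose eigenvectors are the natural orbitals,
\begin{equation}
 C\ket{\varphi_\alpha}=\nu_\alpha\ket{\varphi_\alpha},\qquad \nu_1\ge\nu_2\ge\cdots .
\end{equation}
When does the dominant orbital $\vmax=\varphi_1$ sit at the boundary, and what is its shape there?

Wang and Zhang~\cite{WZ} expanded $C$ in the biorthogonal eigenmodes of the relaxation matrix $X$. Keeping only the slowest term, they concluded that $\vmax$ locks to the slow right eigenmode, and they illustrated this numerically. The truncation has no error estimate, and the slow rapidities of a long uniform chain are not separated. The same expansion appears in McDonald, Hanai, and Clerk~\cite{MHC}, who stressed that fermions forbid amplification and reported orbitals close to standing waves under uniform pumping. For bosonic amplifiers, small singular values are known to dominate the response~\cite{Porras,Wanjura,Brunelli} and the correlations~\cite{CW} at a fixed frequency. The equal-time matrix $C$ integrates over all frequencies, so its orbitals require control of the bandwidth as well. Strong nonnormality is also known to force decay of the $\nu_\alpha$~\cite{BES}, but that bound does not identify the orbital.

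In this Letter we replace the single-mode truncation by a gain--bandwidth inequality that holds on any graph. It gives a locking theorem with an optimal rate and a necessary and sufficient condition for locking to an eigenmode. We then determine what survives for fermions, solve the two chains of Ref.~\cite{WZ} in the large-size limit, and exhibit a fermionic boundary orbital with a new length scale. All proofs are in the Supplemental Material.

\paragraph{Exact locking theory.}
With linear gain and loss, the correlator obeys $\dot C=-XC-CX^\dagger+Y$, where $Y\ge0$ is the gain matrix~\cite{MHC,WZ}. We assume $Y\neq0$ and that $X$ is stable, meaning that its eigenvalues (rapidities) have positive real parts. Then
\begin{equation}
 XC+CX^\dagger=Y,\qquad C=\int_0^\infty\! dt\,\ee^{-Xt}Y\ee^{-X^\dagger t}.
 \label{eq:lyap}
\end{equation}
The loss matrix is $X+X^\dagger-Y$ for fermions and $X+X^\dagger+Y$ for bosons, and it must be positive semidefinite. A fermionic system therefore satisfies
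\begin{equation}
 0\le Y\le X+X^\dagger .
 \label{eq:CP}
\end{equation}
We write $\cN=\Tr C$ and $\numax=\nu_1$. A hat denotes Euclidean normalization. For unit vectors we set $\sin(f,f')=(1-|\langle f|f'\rangle|^2)^{1/2}$.

Call the system \emph{sign-free} if $X=\kappa-A$ with $\kappa>0$ and all entries of $A$ and $Y$ nonnegative. This allows any graph, hopping range, and disorder, and any diagonal pump. It includes both models of Ref.~\cite{WZ}. The matrix $X$ need not be diagonalizable. Define
\begin{equation}
 \cG=\frac{2\kappa\cN}{\Tr Y},\qquad
 \varepsilon=\frac{1}{\kappa^2\cN}\sum_\alpha\nu_\alpha\|X\varphi_\alpha\|^2 .
\end{equation}
The gain $\cG\ge1$ is the particle number relative to its value at $A=0$. The number $\varepsilon$ is the mean-square bandwidth of the impulse response, in units of $\kappa^2$.

\emph{Theorem 1.} Consider a sign-free system with $\|A\|\le b\kappa$, $b\ge1$.

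(a) For every integer $K\ge1$,
\begin{equation}
 \varepsilon\le\frac1K+\frac{(K+1)b^K}{\cG}.
 \label{eq:GB}
\end{equation}
For fixed $b>1$ and $\cG\to\infty$ this gives, uniformly in the graph and its size,
\begin{equation}
 \varepsilon\le[1+o(1)]\,\frac{\ln b}{\ln\cG}.
 \label{eq:GBasym}
\end{equation}
If Eq.~\eqref{eq:CP} holds, then also $\varepsilon\le(13+4\ln\cG)/\cG$.

(b) Let a unit vector $v$ and a number $\Delta>0$ satisfy
\begin{equation}
 \|Xf\|\ge\Delta\,\|f-v\langle v|f\rangle\|\quad\text{for all }f.
 \label{eq:gap}
\end{equation}
One may always take the least right singular vector of $X$ and the second smallest singular value. If $\eta=\kappa^2\varepsilon/\Delta^2<1/2$, then
\begin{equation}
 \numax\ge(1-\eta)\cN,\qquad |\langle v|\vmax\rangle|^2\ge1-\eta .
 \label{eq:lock}
\end{equation}

(c) Under the hypotheses of (b), every right eigenmode $X\hR=\beta\hR$ obeys
\begin{equation}
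 \frac{|\beta|-\kappa\sqrt{2\varepsilon}}{\|X\|}\le\sin(\vmax,\hR)\le\frac{|\beta|+\kappa\sqrt\varepsilon}{\Delta}.
 \label{eq:iff}
\end{equation}

The constant in Eq.~\eqref{eq:GBasym} and the order $1/\ln\cG$ of the depletion $1-\numax/\cN$ are both attained by a one-way chain.

Theorem 1 is the central result. Its mechanism is that a large gain can only come from long paths, and long paths with nonnegative weights respond slowly. The occupied orbitals are therefore nearly annihilated by $X$.

Suppose that $\cG\to\infty$ while $b$ and $\kappa/\Delta$ stay bounded. Then $\vmax$ always locks to the singular vector $v$. By Eq.~\eqref{eq:iff}, it locks to an eigenmode \emph{if and only if} $|\beta|/\kappa\to0$. Ratios of rapidities and eigenvector condition numbers do not enter. For sign-free systems, the limit considered in Ref.~\cite{WZ} is the special case in which one simple, pumped rapidity tends to zero at fixed size.

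For fermions there is a further constraint, which needs no assumption on signs.

\emph{Theorem 2.} If Eq.~\eqref{eq:CP} holds, every right eigenmode satisfies
\begin{align}
 \frac{\|(X^\dagger-\beta^*)\hR\|}{2\|X\|}
 &\le\sqrt{\frac{\Re\beta}{\|X\|}}\notag\\
 &\le2\sin(\vmax,\hR)+\sqrt{\frac{\langle\hR|Y|\hR\rangle}{\|Y\|}} .
 \label{eq:pauli}
\end{align}

The left side measures how far $\hR$ is from being a left eigenmode too. A fermionic orbital can thus lock to a mode that the pump misses only if that mode becomes undamped and becomes an approximate left eigenmode as well.

\paragraph{Hatano--Nelson and nonreciprocal SSH chains.}
Both models have the form
\begin{equation}
 X=\kappa-\sum_{j=1}^{N-1}t_j\big(\ee^{g}\ketbra{j+1}{j}+\ee^{-g}\ketbra{j}{j+1}\big),
 \label{eq:chain}
\end{equation}
with $g>0$ and with $t_j$ alternating between $t_1>0$ (odd $j$) and $t_2>0$ (even $j$). Here $N$ counts sites and is even for the SSH chain. The Hatano--Nelson chain has $t_1=t_2$ and $t_{R,L}=t_1\ee^{\pm g}$. Stability at all lengths means $\kappa\ge t_1+t_2$, so we can define $\mu\ge0$ by
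\begin{equation}
 \cosh2\mu=\frac{\kappa^2-t_1^2-t_2^2}{2t_1t_2}.
\end{equation}
Let $m=N+1-j$ be the distance from the right end. The zero mode of the semi-infinite chain is
\begin{align}
 u_\mu(m)&=\ee^{-gm}P_m,\qquad z_k=\frac{\sinh2k\mu}{\sinh2\mu},\notag\\
 P_{2k}&=\frac{\kappa}{t_1}z_k,\qquad P_{2k+1}=z_{k+1}+\frac{t_2}{t_1}z_k ,
 \label{eq:u}
\end{align}
with $z_k=k$ at $\mu=0$. It is normalizable for $\mu<g$. The symbol $u_0$ denotes this vector at $\kappa=t_1+t_2$. Let $\Os=|\langle\hR_{\rm slow}|\vmax\rangle|^2$, where $\hR_{\rm slow}$ has the smallest rapidity.

\emph{Theorem 3.} Fix $t_1,t_2,\kappa,g$. Take $Y=\Gamma\ketbra{s}{s}$ and let $d=N-s\to\infty$.

(a) If $\mu<g$, then $1-\numax/\cN$ and $\sin^2(\vmax,\widehat u_\mu)$ are $O(1/d)$, and
\begin{equation}
 \numax=\Gamma\,\ee^{2(g-\mu)d+o(d)},\qquad \Os\to|\langle\widehat u_0|\widehat u_\mu\rangle|^2 .
 \label{eq:source}
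\end{equation}
This limit equals one only at $\mu=0$. For the Hatano--Nelson chain it is
\begin{equation}
 \frac{(\cosh2g-\cosh2\mu)(\cosh2g-1)^3}{(\cosh2g-\cosh\mu)^4}.
 \label{eq:overlap}
\end{equation}

(b) If $\mu\ge g$, then $\Os=O(d^{-1/2})$.

(c) If Eq.~\eqref{eq:CP} holds for arbitrarily large $N$, then $\mu\ge g$.

In case (a) the orbital has skin depth $1/(g-\mu)$, while the slow eigenmode has depth $1/g$. The single-mode formula of Ref.~\cite{WZ} gives $\numax=\Gamma\ee^{2gd}$ up to powers of $N$, which is too large by a factor of order $\ee^{2\mu d}$.

The two $O(1/d)$ bounds survive disorder. They hold for any stable tridiagonal $X=\kappa-A$ with bounded $A$ whose entries are at least those of a clean chain with $\mu<g$. One then replaces $u_\mu$ by $X^{-1}\ket1$. They also hold for a uniform pump, with $d=N-1$, and a sufficiently strong uniform pump makes the chain a valid bosonic system.

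Theorem 3 accounts for the bulk-skin numerics of Ref.~\cite{WZ}. The SSH example there has $\kappa=t_1+t_2$, so $\mu=0$ and locking is asymptotically exact for $g>0$. The Hatano--Nelson example has $t_R=1$, $t_L=0.17$, and $\kappa=0.91$. For these values Eq.~\eqref{eq:overlap} gives $0.968$, a close but imperfect match. That example is not fermionic, since at $N=40$ the matrix $X+X^\dagger$ has the eigenvalue $1.82-2.34\cos(\pi/41)<0$. Raising $\kappa$ restores Eq.~\eqref{eq:CP} without changing the eigenmodes, but parts (b) and (c) show that it destroys the locking.

A different kind of skin order is open to fermions. Take the Hatano--Nelson chain with $t_R>t_L\ge0$, and put $V=t_R-t_L$ and $\Sigma=t_R+t_L$. Choose
\begin{equation}
 Y=\gamma I,\qquad \kappa=\Sigma+\frac\gamma2,\qquad \gamma=\frac{\lambda V}{N},
 \label{eq:weak}
\end{equation}
with fixed $\lambda>0$. This satisfies Eq.~\eqref{eq:CP}. The loss jumps are $\sqrt\Sigma\,(c_j-c_{j+1})$ on the bonds, together with $\sqrt\Sigma\,c_1$ and $\sqrt\Sigma\,c_N$. The chain length is comparable to the healing length $V/\gamma$ identified in Ref.~\cite{MHC}. Define
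\begin{equation}
 \ell=\left[\frac{\Sigma}{V}\,\frac{\ee^\lambda-1-\lambda}{\lambda^2}\right]^{1/3}N^{2/3},
\end{equation}
and let $-a=-2.338\ldots$ be the first zero of the Airy function.

\emph{Theorem 4.} As $N\to\infty$ under Eq.~\eqref{eq:weak},
\begin{equation}
 \numax=1-\ee^{-\lambda}-[a+o(1)]\,\lambda\ee^{-\lambda}\frac{\ell}{N}.
\end{equation}
With $\vmax$ chosen positive and indexed by $m$,
\begin{equation}
 \sqrt\ell\,\vmax(\lceil\ell x\rceil)\longrightarrow\frac{\mathrm{Ai}(x-a)}{\mathrm{Ai}'(-a)}
 \quad\text{in }L^2(0,\infty).
 \label{eq:airy}
\end{equation}
The normalized density obeys $\max_j C_{jj}/\cN=O(1/N)$.

The dominant orbital has a finite occupation and lives within $O(N^{2/3})$ sites of the edge. That layer holds only a fraction $O(N^{-1/3})$ of the particles, so the order is hidden from the density. The exponent comes from a balance. Moving the orbital a distance $\ell$ from the edge shortens the pumped region upstream of it and costs an occupation of order $\ell/N$. Confining it to width $\ell$ costs $N/\ell^2$ through the bond loss.

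\paragraph{Discussion.}
Equations~\eqref{eq:GB} and \eqref{eq:lock} turn natural-orbital locking into a quantitative statement. The small parameter is $1/\ln\cG$, and the selected profile is a singular vector. Locking to an eigenmode is the boundary case of a vanishing rapidity. In long fermionic Hatano--Nelson and SSH chains a distant pump cannot produce it, whereas a weak uniform pump gives the Hatano--Nelson chain an Airy boundary orbital.

The results have definite limits. The sign condition in Theorem 1 cannot simply be dropped, because $X\to X+\ii\omega$ leaves $C$ unchanged and adds $\omega^2/\kappa^2$ to $\varepsilon$. If $X$ has several small singular values, the bound on $\varepsilon$ confines the particles to the span of the corresponding singular vectors but does not select one of them. Theorem 3 does not treat a pump inside the skin layer, and Theorem 4 concerns only the leading orbital.

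\paragraph{Data availability.}
All results are analytical, and no data were generated.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

We first prove the general bounds, Theorems 1 and 2. We then reduce the locally pumped chains to a three-term recurrence and prove Theorem 3. The last section proves Theorem 4 by a variational argument. The letter $c$ denotes positive constants that do not depend on $N$ or $s$, and $\asymp$ means equality up to such constants.

\section{Exact derivation of the general bounds}

\emph{Proof of Theorem 1(a).} Put $B=A/\kappa$. By the Perron--Frobenius theorem, stability implies that $B$ has spectral radius below one, so the series below converge absolutely. We use the uniformization expansion~\cite{Jensen}
\begin{equation}
 \ee^{-Xt}=\sum_{n\ge0}f_n(\kappa t)B^n,\qquad
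 X\ee^{-Xt}=-\kappa\sum_{n\ge0}f_n'(\kappa t)B^n,\qquad
 f_n(x)=\frac{x^n\ee^{-x}}{n!}.
 \label{eq:unif}
\end{equation}
Write $M=m+n$ and define
\begin{equation}
 y_{mn}=\Tr[B^mY(B^T)^n],\qquad
 I_{mn}=\int_0^\infty f_mf_n\,dx=\binom{M}{m}2^{-M-1},\qquad
 J_{mn}=\int_0^\infty f_m'f_n'\,dx .
\end{equation}
The sign condition gives $y_{mn}\ge0$. Inserting Eq.~\eqref{eq:unif} into Eq.~\eqref{eq:lyap}, we find
\begin{equation}
 \cN=\frac1\kappa\sum_{m,n}I_{mn}y_{mn},\qquad
 \kappa^2\cN\varepsilon=\Tr(XCX^T)=\kappa\sum_{m,n}J_{mn}y_{mn}.
\end{equation}

We compare $J$ with $I$ term by term. We have $f_n'=(n/x-1)f_n$, and $f_mf_n/I_{mn}$ is the probability density $2^{M+1}x^M\ee^{-2x}/M!$. For $M\ge2$ this density has moments $\langle x^{-1}\rangle=2/M$ and $\langle x^{-2}\rangle=4/[M(M-1)]$. Hence
\begin{equation}
 \frac{J_{mn}}{I_{mn}}=\frac{4mn}{M(M-1)}-1=\frac{M-(m-n)^2}{M(M-1)}\le\frac1{M-1}.
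 \label{eq:key}
\end{equation}
The remaining cases are $J_{00}=I_{00}$ and $J_{01}=J_{10}=-1/4$. Thus $J_{mn}\le w_MI_{mn}$, where $w_0=w_1=1$ and $w_M=1/(M-1)$ for $M\ge2$.

Let $T_M=2\sum_{m+n=M}I_{mn}y_{mn}/\Tr Y\ge0$. Then $\cG=\sum_MT_M$ and $T_0=1$. Since $w_M\le1/K$ for $M>K$,
\begin{equation}
 \varepsilon\le\frac1\cG\sum_Mw_MT_M\le\frac1K+\frac1\cG\sum_{M=0}^Kw_MT_M .
 \label{eq:split}
\end{equation}
Now $y_{mn}\le\|B^m\|\|B^n\|\Tr Y$ and $\sum_{m+n=M}2I_{mn}=1$, so $T_M\le b^M$. This proves Eq.~\eqref{eq:GB}. The choice $K=\lfloor(\ln\cG-3\ln\ln\cG)/\ln b\rfloor$ gives Eq.~\eqref{eq:GBasym}.

Under Eq.~\eqref{eq:CP} we have $B+B^T\le2$. Since $B$ has nonnegative entries, $|\langle f|B|f\rangle|\le|f|^TB|f|\le\|f\|^2$, so its numerical radius is at most one. Berger's power inequality~\cite{Pearcy} states that the same then holds for every $B^m$, and so $\|B^m\|\le2$. Therefore $T_M\le4$. Taking $K=\lceil\cG\rceil$ in Eq.~\eqref{eq:split} and using $\sum_{M\le K}w_M\le3+\ln\cG$ gives the last claim of (a).

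\emph{Proof of Theorem 1(b).} Apply Eq.~\eqref{eq:gap} to each $\varphi_\alpha$, square, and sum with weights $\nu_\alpha$. The result is $\langle v|C|v\rangle\ge(1-\eta)\cN$. Hence $x=\numax/\cN\ge1-\eta>1/2$. With $O=|\langle v|\vmax\rangle|^2$ and $\nu_2\le(1-x)\cN$, we get
\begin{equation}
 1-\eta\le xO+(1-x)(1-O)=\tfrac12+\tfrac12(2x-1)(2O-1).
\end{equation}
Since $0<2x-1\le1$ and $1-2\eta>0$, it follows that $O\ge1-\eta$.

\emph{Proof of Theorem 1(c).} Decomposing $\hR$ along and orthogonal to $\vmax$ gives
\begin{equation}
 |\beta|=\|X\hR\|\le\|X\vmax\|+\|X\|\sin(\vmax,\hR).
\end{equation}
Also $\|X\vmax\|^2\le\kappa^2\varepsilon\cN/\numax\le2\kappa^2\varepsilon$, which proves the lower bound. For the upper bound, Eq.~\eqref{eq:gap} gives $\sin(\hR,v)\le|\beta|/\Delta$, and (b) gives $\sin(\vmax,v)\le\kappa\sqrt\varepsilon/\Delta$. The sine is the operator-norm distance between rank-one projectors, so the triangle inequality applies. $\square$

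\emph{Optimality.} Take $A=b\kappa\sum_j\ketbra{j+1}{j}$ with $b>1$ and $Y=\Gamma\ketbra11$. Then
\begin{equation}
 C_{m+1,n+1}=\frac\Gamma\kappa I_{mn}b^{m+n},\qquad y_{mn}=\Gamma\delta_{mn}b^{2m}\qquad(m,n<N).
\end{equation}
Since $I_{mm}\sim(4\pi m)^{-1/2}$, we have $\ln\cG\sim2N\ln b$. Equation~\eqref{eq:key} gives $J_{mm}/I_{mm}=1/(2m-1)$ for $m\ge1$, so $\varepsilon\sim1/(2N)$. This saturates Eq.~\eqref{eq:GBasym}.

By Weyl's inequality the second smallest singular value of $X$ is at least $(b-1)\kappa$, so $\eta=O(1/N)$. The last $2\times2$ principal block of $C$ has diagonal entries $\asymp\cN$ and determinant $C_{NN}C_{N-1,N-1}/(2N-2)$. Interlacing gives $\nu_2\ge c\cN/N$. The depletion is therefore of exact order $1/\ln\cG$.

\emph{Proof of Theorem 2.} Let $D=X+X^\dagger\ge0$, so that $\|D\|\le2\|X\|$ and $\langle\hR|D|\hR\rangle=2\Re\beta$. The vector $(X^\dagger-\beta^*)\hR=(D-2\Re\beta)\hR$ is the component of $D\hR$ orthogonal to $\hR$. Its squared norm is at most $\langle\hR|D^2|\hR\rangle\le4\|X\|\Re\beta$. This is the first inequality.

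The Lyapunov equation gives $\numax\langle\vmax|D|\vmax\rangle=\langle\vmax|Y|\vmax\rangle$ and $\|Y\|\le2\|X\|\numax$. With $\sigma=\sin(\vmax,\hR)$,
\begin{align}
 \sqrt{2\Re\beta}=\|D^{1/2}\hR\|
 &\le\|D^{1/2}\vmax\|+\sqrt{2\|X\|}\,\sigma
 \le\sqrt{2\|X\|}\left(\frac{\|Y^{1/2}\vmax\|}{\sqrt{\|Y\|}}+\sigma\right).
\end{align}
Finally, $\|Y^{1/2}\vmax\|\le\|Y^{1/2}\hR\|+\sqrt{\|Y\|}\,\sigma$. This gives the second inequality. $\square$

\section{Explicit reduction of the locally pumped chains}

The numbers $P_m$ in Eq.~\eqref{eq:u} solve
\begin{equation}
 t_mP_{m+1}=\kappa P_m-t_{m-1}P_{m-1},\qquad P_0=0,\quad P_1=1 .
\end{equation}
For $m\ge1$ they obey $P_m\asymp\ee^{\mu m}$ if $\mu>0$ and $P_m\asymp m$ if $\mu=0$. The bonds are symmetric under reflection, $t_{N-m}=t_m$. The cofactor formula for a tridiagonal inverse therefore gives, for $p\ge0$,
\begin{equation}
 \chi_{js}(p)\equiv\bra j(X+p)^{-1}\ket s
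 =\ee^{g(j-s)}\,\frac{P_{\min(j,s)}\,P_{N+1-\max(j,s)}}{t_NP_{N+1}} .
 \label{eq:green}
\end{equation}
Here $P$ is evaluated with $\kappa+p$ in place of $\kappa$. We write $\mu_p$ for the corresponding value of $\mu$.

\emph{Density bounds.} We have $C_{jj}=\Gamma\int_0^\infty\bra j\ee^{-Xt}\ket s^2dt$. The Cauchy--Schwarz inequality gives
\begin{equation}
 C_{jj}\ge2p\,\Gamma\,\chi_{js}(p)^2\qquad(p>0).
 \label{eq:lower}
\end{equation}
In Eq.~\eqref{eq:unif}, the entry $(B^n)_{js}$ vanishes for $n<l=|j-s|$, and $\sum_n(B^n)_{js}=\kappa\chi_{js}(0)$. For $m,n\ge l$ we have $I_{mn}\le\sqrt{I_{mm}I_{nn}}\le I_{ll}\le(1+l)^{-1/2}$. Hence
\begin{equation}
 C_{jj}\le\frac{\Gamma\kappa\,\chi_{js}(0)^2}{\sqrt{1+|j-s|}},\qquad \numax\ge C_{ss}\ge\frac{\Gamma}{2\kappa},
 \label{eq:upper}
\end{equation}
where the last bound keeps only the term $m=n=0$.

\emph{The slow mode.} Let $E_N$ be the largest eigenvalue of the symmetric hopping matrix with bonds $t_j$. The slow rapidity is $\kappa-E_N$. Row sums give $E_N\le t_1+t_2$, and a constant trial vector gives $E_N\to t_1+t_2$. The slow right mode is $\ee^{-gm}P_m$ with $E_N$ in place of $\kappa$. For large $N$ the corresponding $\mu$ is imaginary or zero, so $|z_k|\le k$. Dominated convergence yields
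\begin{equation}
 |\hR_{\rm slow}(m)|\le c\,m\,\ee^{-gm},\qquad \hR_{\rm slow}\to\widehat u_0\ \text{ in }\ell^2 .
 \label{eq:slow}
\end{equation}

\emph{Proof of Theorem 3(a).} We first verify Eq.~\eqref{eq:gap}. Let $X'$ be $X$ without its first row, and let $u$ be the restriction of $u_\mu$ to the chain. The recurrence shows that $X'u=0$.

Let $U$ be $X'$ without its last column. This square matrix is triangular with nonzero diagonal. Solving $Uf=\ket k$, where $2\le k\le N$ labels a row of $X$, gives $f_j=0$ for $j\ge k$ and
\begin{equation}
 f_{k-n}=-\ee^{-gn}\widetilde P_n/t_{k-1}\qquad(1\le n<k).
\end{equation}
Here $\widetilde P$ is $P$, with $t_1$ and $t_2$ exchanged if $k$ is odd. These entries are bounded by $c\,n\,\ee^{-(g-\mu)n}$, which is summable. The Schur test gives $\|U^{-1}\|\le1/\Delta$ with $\Delta>0$ independent of $N$. For any $f$, choose $\alpha$ so that $f-\alpha u$ vanishes on site $N$. Then
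\begin{equation}
 \|Xf\|\ge\|X'(f-\alpha u)\|\ge\Delta\|f-\alpha u\|\ge\Delta\|f-\widehat u\langle\widehat u|f\rangle\| .
\end{equation}
Thus Eq.~\eqref{eq:gap} holds with $v=\widehat u$, which differs from $\widehat u_\mu$ by $O(\ee^{-cN})$.

We next estimate the gain. For fixed $p>0$, Eq.~\eqref{eq:green} gives $\chi_{Ns}(p)\asymp\ee^{(g-\mu_p)d}$, and $\mu_p\to\mu$ as $p\to0$. At $p=0$ it gives $\chi_{js}(0)\le c(d+1)\ee^{g(j-s)-\mu|j-s|}$. Equations~\eqref{eq:lower} and \eqref{eq:upper} then show that
\begin{equation}
 \ln\cG=2(g-\mu)d+o(d).
\end{equation}
Theorem 1 now gives $\eta=O(1/d)$. This proves the two $O(1/d)$ bounds and the formula for $\numax$. The limit of $\Os$ follows from Eq.~\eqref{eq:slow}. The vectors $u_\mu$ and $u_0$ are parallel only if their ratios $P_2/P_1=\kappa/t_1$ agree, that is, only if $\mu=0$.

For $t_1=t_2$ we have $P_m=\sinh(m\mu)/\sinh\mu$. Summing geometric series gives
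\begin{equation}
 \langle u_\mu|u_{\mu'}\rangle=\frac{\sinh2g}{2[\cosh2g-\cosh(\mu+\mu')][\cosh2g-\cosh(\mu-\mu')]},
\end{equation}
and Eq.~\eqref{eq:overlap} follows.

\emph{Proof of Theorem 3(b).} For $\mu\ge g>0$, Eq.~\eqref{eq:green} gives $\chi_{js}(0)\le c$. Since $C\ge0$, we have $|C_{jk}|\le\sqrt{C_{jj}C_{kk}}$. Equations~\eqref{eq:upper} and \eqref{eq:slow} then give
\begin{equation}
 \frac{\Gamma}{2\kappa}\Os\le\langle\hR_{\rm slow}|C|\hR_{\rm slow}\rangle
 \le c\,\Gamma\Big[\sum_{m\ge1}\frac{m\,\ee^{-gm}}{(1+|d+1-m|)^{1/4}}\Big]^2=O(\Gamma d^{-1/2}).
\end{equation}

\emph{Proof of Theorem 3(c).} The lowest eigenvalue of $X+X^\dagger$ is $2(\kappa-E_N\cosh g)$. If it is nonnegative for arbitrarily large $N$, then
\begin{equation}
 \kappa^2\ge(t_1+t_2)^2\cosh^2g=t_1^2+t_2^2+2t_1t_2\cosh2g+(t_1-t_2)^2\sinh^2g .
\end{equation}
Hence $\mu\ge g$. $\square$

\emph{Disorder and uniform pumping.} Increase the entries of the tridiagonal matrix $A$, keeping $X$ stable and $A$ bounded. By Eq.~\eqref{eq:unif}, the gain cannot decrease. The kernel of $X'$ is spanned by the positive vector $X^{-1}\ket1$.

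Write $a_j=A_{j+1,j}$. The solution of $Uf=\ket k$ has $|f_{k-1}|=1/a_{k-1}$. For $j\le k-2$,
\begin{equation}
 |f_j|^{-1}=a_j\,a_{k-1}\,\bra{k-1}\big(X_{[j+1,k-1]}\big)^{-1}\ket{j+1},
\end{equation}
where $X_{[j+1,k-1]}$ is the principal block on those sites. By the Neumann series, the right side is nondecreasing in every entry of $A$. The clean value of $\Delta$ therefore remains valid, and Theorem 1 again gives $\eta=O(1/d)$.

For a uniform pump, $\cG$ is at least $1/N$ times its value for a pump at $s=1$. Hence $\ln\cG\ge cN$, and the same conclusion holds.

\section{Airy limit of the uniformly pumped fermion chain}

We use the coordinate $m$. Under Eq.~\eqref{eq:weak}, $\ee^{-X^Tt}=\ee^{-\gamma t/2}\mathsf K_t$. Here $\mathsf K_t$ propagates a random walk that steps $m\to m+1$ at rate $t_R$ and $m\to m-1$ at rate $t_L$, and is killed on leaving $[1,N]$. Thus
\begin{equation}
 \langle f|C|f\rangle=\gamma\int_0^\infty\ee^{-\gamma t}\|\mathsf K_tf\|^2dt .
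 \label{eq:form}
\end{equation}
All entries of $C$ are positive, so $\vmax$ is unique and can be chosen positive.

Let $\mathsf E_t$ propagate the same walk on $\mathbb Z$ without killing. Its displacement $S_t$ has mean $Vt$ and variance $\Sigma t$. For $f\ge0$ supported in $[1,N]$, with Fourier transform $\tilde f$, and for any set $\Omega\subset\mathbb Z$,
\begin{gather}
 0\le\mathsf K_tf\le\mathsf E_tf,\qquad
 \|\mathsf E_tf\|^2=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|\tilde f(k)|^2\ee^{-2\Sigma t(1-\cos k)},
 \label{eq:F1}\\
 \sum_{y\in\Omega}(\mathsf E_tf)(y)^2\le\sum_mf(m)^2\Pr(m+S_t\in\Omega).
 \label{eq:F2}
\end{gather}
The second line is Jensen's inequality. We also have, uniformly in $z$,
\begin{equation}
 \gamma\int_0^\infty\ee^{-\gamma t}\big|\Pr(S_t\le z)-\mathbf 1(Vt\le z)\big|\,dt=O(N^{-1/2}).
 \label{eq:F3}
\end{equation}
Indeed, Chebyshev's inequality and $t\ee^{-\gamma t}\le1/\gamma$ bound the integrand by $\min\{1,\Sigma/[\gamma(z-Vt)^2]\}$. The left side is therefore at most $4\sqrt{\Sigma\gamma}/V$.

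Set $\delta=\lambda\ee^{-\lambda}\ell/N\asymp N^{-1/3}$ and $e_N=(1-\ee^{-\lambda}-\numax)/\delta$. We must show that $e_N\to a$. For $0\le\zeta<1$ define
\begin{equation}
 \tau_\zeta=\frac{(1-\zeta)N}{V},\qquad
 \Theta_\zeta(k)=\gamma\int_0^{\tau_\zeta}\ee^{-\gamma t}\big[1-\ee^{-2\Sigma t(1-\cos k)}\big]dt .
\end{equation}
The function $\Theta_\zeta$ increases with $|k|$ on $[0,\pi]$. The definition of $\ell$ is equivalent to $\Sigma\gamma\int_0^{\tau_0}t\ee^{-\gamma t}dt=\delta\ell^2$. Since $N/\ell^2\to0$, it follows that
\begin{equation}
 \Theta_0(k)\le2(1-\cos k)\,\delta\ell^2,\qquad
 \frac{\Theta_\zeta(\xi/\ell)}{\delta}\to c_\zeta\xi^2,\qquad
 c_\zeta=\frac{\int_0^{(1-\zeta)\lambda}x\ee^{-x}dx}{\int_0^{\lambda}x\ee^{-x}dx}.
 \label{eq:theta}
\end{equation}
The convergence is uniform for bounded $\xi$, and $c_\zeta\to1$ as $\zeta\to0$.

The limiting functional is $\mathcal E[F]=\int_0^\infty(F'^2+xF^2)\,dx$ with $F(0)=0$ and $\|F\|=1$. Its minimum is $a$. Its unique nonnegative minimizer is $\mathrm{Ai}(x-a)/\mathrm{Ai}'(-a)$.

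\emph{Upper bound on $e_N$.} Take a normalized $\Phi\ge0$ in $C_c^\infty(0,\infty)$, and let $f(m)\propto\Phi(m/\ell)$ be a unit vector. Put $N'=N-\lceil\sqrt N\rceil$ and $q=t_L/t_R<1$.

The free walk ever gets $n$ sites below its starting point with probability $q^n$. For a start in the support of $f$, the probability of leaving $[1,N]$ and then being at a site $\le N'$ at time $t$ is thus at most $q^{c\ell}+q^{\sqrt N}$. On the sites $\le N'$, the vectors $\mathsf K_tf$ and $\mathsf E_tf$ therefore differ in norm by at most $\sqrt N(q^{c\ell}+q^{\sqrt N})$. Equation~\eqref{eq:F2} gives, uniformly in $t$,
\begin{equation}
 \|\mathsf K_tf\|^2\ge\|\mathsf E_tf\|^2-\sum_mf(m)^2\Pr(m+S_t>N')-o(1/N).
\end{equation}
Insert this into Eq.~\eqref{eq:form}, keep only $t\le\tau_0$, and use Eqs.~\eqref{eq:F1} and \eqref{eq:F3}. Since $m=O(\ell)$ on the support of $f$, we obtain
\begin{equation}
 \numax\ge1-\ee^{-\lambda}-\int\frac{dk}{2\pi}|\tilde f|^2\Theta_0-\frac{\lambda\ee^{-\lambda}}{N}\sum_mm\,f(m)^2-O(N^{-1/2}).
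\end{equation}
By Eq.~\eqref{eq:theta}, the integral is at most $\delta\ell^2\sum_m[f(m+1)-f(m)]^2$. Convergence of Riemann sums gives $\limsup e_N\le\mathcal E[\Phi]$. Minimizing over $\Phi$, we find $\limsup e_N\le a$.

\emph{Lower bound on $e_N$.} Fix $0<\zeta<1$ and take $f=\vmax$ in Eq.~\eqref{eq:form}. For $t\le\tau_\zeta$ use Eq.~\eqref{eq:F1}. For $t>\tau_\zeta$ use $\mathsf K_tf\le\mathsf E_tf$, then Eq.~\eqref{eq:F2} with $\Omega=(-\infty,N]$, and then Eq.~\eqref{eq:F3}. The remaining time integral is
\begin{equation}
 \gamma\int_{\tau_\zeta}^\infty\ee^{-\gamma t}\,\mathbf 1(Vt\le N-m)\,dt
 =\ee^{-\gamma\tau_\zeta}-\ee^{-\lambda}\ee^{\lambda\min(m/N,\zeta)} .
\end{equation}
Using $\ee^x\ge1+x$, we arrive at
\begin{equation}
 e_N\ge\int\frac{dk}{2\pi}\,|\tilde\varphi_{\max}(k)|^2\,\frac{\Theta_\zeta(k)}{\delta}
 +\sum_m\vmax(m)^2\,\frac{\min(m,\zeta N)}{\ell}-O(N^{-1/6}).
 \label{eq:liminf}
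\end{equation}

\emph{Convergence.} Let $F_N(x)=\sqrt\ell\,\vmax(\lceil\ell x\rceil)$, extended by zero to $\mathbb R$. Then $\|F_N\|=1$ and
\begin{equation}
 |\tilde F_N(\xi)|^2=\frac1\ell\,|\tilde\varphi_{\max}(\xi/\ell)|^2\left[\frac{\sin(\xi/2\ell)}{\xi/2\ell}\right]^2 .
\end{equation}
Both terms in Eq.~\eqref{eq:liminf} are nonnegative, so each is at most $a+o(1)$. For fixed $M$, the weight of $F_N$ on $x>M$ is therefore at most $a/M+o(1)$. By Eq.~\eqref{eq:theta} and the monotonicity of $\Theta_\zeta$, its Fourier weight on $|\xi|>M$ is at most $a/(c_\zeta M^2)+o(1)$.

A bounded family in $L^2(\mathbb R)$ whose tails are uniformly small in both position and frequency is precompact~\cite{Pego}. Hence every subsequence has a further subsequence along which $F_N\to F$ in $L^2$, with $F\ge0$, $\|F\|=1$, and $F=0$ for $x<0$.

Restrict Eq.~\eqref{eq:liminf} to $|k|\le M/\ell$ and $m\le M\ell$. Let $N\to\infty$ along this subsequence, then $M\to\infty$, and then $\zeta\to0$. We obtain
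\begin{equation}
 \int\frac{d\xi}{2\pi}\,\xi^2|\tilde F|^2+\int_0^\infty xF^2dx\le\liminf e_N\le a .
\end{equation}
Thus $F\in H^1(\mathbb R)$. Since $F$ vanishes for $x<0$, continuity forces $F(0)=0$. The left side is then $\mathcal E[F]\ge a$, so $F$ is the Airy minimizer and $e_N\to a$ along the subsequence. The limit is the same for every subsequence. This proves the first two statements of Theorem 4.

\emph{The density.} Equations~\eqref{eq:form} and \eqref{eq:F1} give
\begin{equation}
 C_{jj}\le\int\frac{dk}{2\pi}\,\frac{\gamma}{\gamma+2\Sigma(1-\cos k)}=\sqrt{\frac{\gamma}{\gamma+4\Sigma}}=O(N^{-1/2}).
\end{equation}
Now start the walk at $N/4\le m\le N/2$ and take $t\le N/(4V)$. By Kolmogorov's maximal inequality, with probability at least $1/2$ it stays within $O(\sqrt N)$ of its mean position up to time $t$. For large $N$ it then survives and ends in a window of $O(\sqrt N)$ sites. The Cauchy--Schwarz inequality gives $\|\mathsf K_t\ket m\|^2\ge cN^{-1/2}$. By Eq.~\eqref{eq:form}, each of these sites has density at least $cN^{-1/2}$. Hence $\cN\ge c\sqrt N$ and $\max_jC_{jj}/\cN=O(1/N)$. $\square$

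\end{document}
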